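# ORDERED DERIVATIVES AND LOCAL INVARIANTS OF FEDOSOV MANIFOLDS

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

**A.** The Christoffel symbols of a connection describe both the connection and the coordinates in which it is written. The classical reduction theorems say that curvature is all that remains when the influence of the coordinates is removed. For symmetric connections they go back to O. Veblen and T. Y. Thomas (see [V-T], [Th], and [Sch], Sect. III.7).

A *Fedosov manifold* is a symplectic manifold $(M,\omega)$ with a symmetric connection $\nabla$ such that $\nabla\omega=0$. I. Gelfand, V. Retakh and M. Shubin proved the reduction theorem in this setting ([GRS], Theorem 5.11):

*Every local invariant of a Fedosov manifold is a function of $\omega$ and of finitely many covariant derivatives of the curvature tensor. This function is polynomial or rational if the invariant is.*

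In this paper we give a short proof of this theorem. It uses only the formula for the curvature and the transformation law of the Christoffel symbols.

**B.** The proof in [GRS] passes to normal coordinates. It solves a linear system for the normal tensors by means of a special ordering of triples of indices, and then converts affine extensions of tensors into covariant derivatives. The classical proofs in [Th] and [Sch] have the same outline. The treatment of Fedosov structures in [GMN] also rests on normal tensors. In the Riemannian case one can instead use normal coordinates together with a radially parallel frame ([ABP], Appendix II). An approach through orbits of jet groups is given in [KMS], Sect. 28.

The closest argument to ours is that of V. Iyer and R. Wald for metrics ([I-W], Lemma 2.1; see also [K-M]). They write each derivative of the Christoffel symbols as its complete symmetrization plus curvature and lower order terms, by an explicit identity ([I-W], formula (8)). Infinitesimal invariance then shows that the symmetrizations cannot enter an invariant. The representation of the permutation group behind such identities is described in [J-M], Sect. 3.

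**C.** We keep the classical plan of splitting a jet into a removable part and a curvature part, but choose the removable part differently. Instead of symmetrizing the indices, we put them in increasing order. Two facts are proved in Sect. 1.

1) The formula for the curvature exchanges an index of $\Gamma$ with an index of differentiation. So it reduces every derivative of $\Gamma$ to derivatives with ordered indices.

2) Derivatives with ordered indices correspond one-to-one to the monomials in a change of coordinates. So they can be given arbitrary values at a point.

The theorem follows in Sect. 2 by a substitution. The proof needs no geodesics, normal tensors, Bianchi or Ricci identities, or averaging over permutations, and there is no linear system to solve. The invariant is never differentiated, so it may be an arbitrary function. No denominators appear in the substitution, and hence an invariant with integer coefficients is expressed through the curvature with integer coefficients.

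Reordering indices at the cost of lower order terms is familiar from the Poincaré–Birkhoff–Witt theorem. Normalizing selected jet coordinates to constants is the basic step of the method of moving frames [F-O]. We do not know of an earlier proof of the reduction theorem that uses the ordered normalization.

**D.** Sect. 3 is not needed for the main theorem. There we recover the other results of [GRS] on curvature at a point: the expression of the normal tensors through the curvature, and the complete systems of identities for $R$ and $\nabla R$.

## 1. Ordered derivatives.

Let $(M,\omega,\nabla)$ be a Fedosov manifold of dimension $n$. In local coordinates put $\omega_{ij}=\omega(\partial_i,\partial_j)$, and let $(\omega^{ij})$ be the inverse matrix. As in [GRS], put

$$\Gamma_{ijk}=\omega(\partial_i,\nabla_j\partial_k),\qquad R_{ijkl}=\omega\big(\partial_i,(\nabla_k\nabla_l-\nabla_l\nabla_k)\partial_j\big).$$

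We sum over repeated indices, so $\nabla_j\partial_k=\Gamma^s_{jk}\partial_s$ with $\Gamma^s_{jk}=\omega^{st}\Gamma_{tjk}$. The components of $\nabla^mR$ are written $R_{ijkl,a_1,\dots,a_m}$. The conditions that $\nabla$ is symmetric and preserves $\omega$ read

$$\Gamma_{ijk}=\Gamma_{ikj},\qquad \partial_k\omega_{ij}=\Gamma_{ikj}-\Gamma_{jki}.\tag{1.1}$$

Since $\omega(\partial_i,\nabla_k\nabla_l\partial_j)=\partial_k\Gamma_{ijl}-\omega(\nabla_k\partial_i,\nabla_l\partial_j)$, we have

$$R_{ijkl}=\partial_k\Gamma_{ijl}-\partial_l\Gamma_{ijk}-\Gamma^s_{ik}\Gamma_{sjl}+\Gamma^s_{il}\Gamma_{sjk}.\tag{1.2}$$

All polynomials in this section are *universal*: they depend only on $n$ and on the indices involved. Let $\mathcal P_m$ denote the polynomials with integer coefficients in the $\omega^{st}$ and the derivatives of order $\le m$ of the $\Gamma_{ijk}$.

By (1.1), $\partial_k\omega^{st}=-\omega^{si}(\partial_k\omega_{ij})\omega^{jt}\in\mathcal P_0$, so $\partial_k$ maps $\mathcal P_m$ into $\mathcal P_{m+1}$. If the components of a tensor lie in $\mathcal P_m$, then its covariant and partial derivatives differ by elements of $\mathcal P_m$. Therefore (1.2) gives, by induction on $m\ge1$,

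$$R_{ijkl,a_2,\dots,a_m}\equiv\partial_{a_2}\cdots\partial_{a_m}\big(\partial_k\Gamma_{ijl}-\partial_l\Gamma_{ijk}\big)\pmod{\mathcal P_{m-1}}.\tag{1.3}$$

**Definition 1.1.** A derivative $\partial_{a_1}\cdots\partial_{a_m}\Gamma_{ijk}$, $m\ge0$, is *ordered* if

$$j\le k\le a_1\le\dots\le a_m .$$

There is no condition on $i$.

We identify derivatives that differ by interchanging $j,k$ or by permuting the $a$'s. Thus a derivative fails to be ordered exactly when some index of differentiation is smaller than $j$ or $k$. In particular, all the $\Gamma_{ijk}$ themselves are ordered.

**Lemma 1.2.** *In any coordinates, every derivative of order $m$ of $\Gamma_{ijk}$ is a universal polynomial with integer coefficients in the $\omega^{st}$, the ordered derivatives of order $\le m$, and the components of $\nabla^qR$, $0\le q\le m-1$.*

**Proof.** Use induction on $m$ and, for fixed $m$, on $j+k$. For an ordered derivative there is nothing to prove. Any other derivative can be written as $\partial_{a_2}\cdots\partial_{a_m}\partial_l\Gamma_{ijk}$ with $l<k$. By (1.3), modulo $\mathcal P_{m-1}$ it equals

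$$\partial_{a_2}\cdots\partial_{a_m}\partial_k\Gamma_{ijl}-R_{ijkl,a_2,\dots,a_m}.$$

The induction hypothesis applies to $\mathcal P_{m-1}$. It also applies to the first term, because $j+l<j+k$. $\square$

**Lemma 1.3.** *Let $x$ be coordinates near $p\in M$, and let $r\ge0$. There are coordinates $y$, with $dy^i=dx^i$ at $p$, in which the ordered derivatives of order $\le r$ take arbitrarily prescribed values at $p$.*

**Proof.** We may assume that $x(p)=0$. Fix $m\ge0$, take homogeneous polynomials $\psi_1,\dots,\psi_n$ of degree $m+2$, and define coordinates $y$ near $p$ by

$$x^t=y^t+\omega^{ts}(p)\,\psi_s(y).$$

Then $\partial x^t/\partial y^j=\delta^t_j+O(|y|^{m+1})$, so the new Christoffel symbols are

$$\begin{aligned}\tilde\Gamma_{ijk}(y)&=\frac{\partial x^s}{\partial y^i}\Big(\Gamma_{stu}(x)\frac{\partial x^t}{\partial y^j}\frac{\partial x^u}{\partial y^k}+\omega_{st}(x)\frac{\partial^2x^t}{\partial y^j\partial y^k}\Big)\\&=\Gamma_{ijk}(y)+\partial_j\partial_k\psi_i(y)+O(|y|^{m+1}).\end{aligned}$$

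Hence at $p$ the derivatives of order $<m$ do not change, while $\partial_{a_1}\cdots\partial_{a_m}\Gamma_{ijk}$ increases by the constant $\partial_j\partial_k\partial_{a_1}\cdots\partial_{a_m}\psi_i$. For $j\le k\le a_1\le\dots\le a_m$ these constants are, up to non-zero factors, the coefficients of $\psi_i$, each taken once. So they can be chosen freely. Make such a change successively for $m=0,1,\dots,r$. $\square$

## 2. Local invariants.

The following is Definition 4.7 of [GRS], with the order made explicit.

**Definition 2.1.** A tensor field $T$ on $M$ is a *local invariant of order $\le r$* if its components in all local coordinates are given by

$$T=F\big(\omega_{ij},\partial\omega_{ij},\dots,\partial^{r+1}\omega_{ij};\ \Gamma_{ijk},\partial\Gamma_{ijk},\dots,\partial^r\Gamma_{ijk}\big),\tag{2.1}$$

where the collection of functions $F$ does not depend on the coordinates or on the point. The invariant is *polynomial* or *rational* if $F$ is. As in [GRS], Theorem 5.11, polynomials may also involve the $\omega^{ij}$.

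We assume no regularity of $F$. We also do not assume that $F$ defines a tensor on any Fedosov manifold other than $M$.

**Theorem 2.2.** *Let $T$ be a local invariant of order $\le r$. Then in all local coordinates*

$$T=G\big(\omega_{ij},R_{ijkl},R_{ijkl,a_1},\dots,R_{ijkl,a_1,\dots,a_{r-1}}\big),\tag{2.2}$$

*where $G$ does not depend on the coordinates or on the point. One obtains $G$ from $F$ by replacing every argument other than $\omega_{ij}$ by a universal polynomial, with integer coefficients, in the $\omega^{st}$ and the components of $R,\dots,\nabla^{r-1}R$.*

*In particular, if $F$ is polynomial, rational, or polynomial with integer coefficients, then so is $G$.*

**Proof.** Use (1.1) to express the derivatives of $\omega_{ij}$ in (2.1) through the $\Gamma_{ijk}$ and their derivatives, and then apply Lemma 1.2. We obtain a formula

$$T=\Phi\big(\omega,R,\dots,\nabla^{r-1}R;\ S\big),\tag{2.3}$$

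valid in all coordinates, where $S$ is the list of ordered derivatives of order $\le r$.

Take any coordinates $x$ and any point $p$ in their domain. By Lemma 1.3 there are coordinates $y$ with $dy^i=dx^i$ at $p$ in which $S(p)=0$. The tensors $T,\omega,R,\dots,\nabla^{r-1}R$ have the same components at $p$ in both systems. So (2.3), written in the coordinates $y$, is (2.2) at $p$ in the coordinates $x$, with $G=\Phi(\,\cdot\,;0)$. $\square$

**Remark 2.3.** For rational $F$ one may prefer to require (2.1) only where a common denominator $Q$ does not vanish. The substitution $S=0$ could then turn $Q$ into zero identically.

The same proof covers this case. Choose a point and coordinates at which $Q\ne0$, let $c$ be the value of $S$ there, and use Lemma 1.3 to make $S(p)=c$ instead of $0$. Then $G=\Phi(\,\cdot\,;c)$ is a rational function whose denominator is non-zero at the chosen point, and (2.2) holds wherever this denominator is non-zero.

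**Example 2.4.** Let $r=1$ and $S(p)=0$. Then $\Gamma_{ijk}(p)=0$, and for $j\le k$ the substitution of Theorem 2.2 is

$$\partial_l\Gamma_{ijk}(p)=\begin{cases}R_{ijlk}(p),& l<k,\\ 0,& l\ge k.\end{cases}$$

In normal coordinates one has $\frac13(R_{iklj}+R_{ijlk})$ instead ([GRS], (5.7)). Our expression is not a tensor, but the proof does not require this.

In any order $m$, at most two exchanges bring the two smallest indices to the places $j,k$. So the leading part of the substitution needs at most two curvature terms. The corresponding formula (5.10) of [GRS] has $(m+1)(m+2)/2-1$ terms.

## 3. Normal tensors and identities for the curvature.

**A.** The *normal tensor* $A_{ijka_1\dots a_m}$ at $p$ is the value of $\partial_{a_1}\cdots\partial_{a_m}\Gamma_{ijk}$ at the origin of normal coordinates centered at $p$.

**Proposition 3.1.** ([GRS], Theorem 5.9) *The components of the normal tensor of order $m$ are universal polynomials in the $\omega^{st}$ and the components of $\nabla^qR$, $0\le q\le m-1$.*

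**Proof.** In normal coordinates the lines through the origin are geodesics, so $\Gamma_{ijk}(y)y^jy^k=0$. Hence the sum of $A_{ijka_1\dots a_m}$ over all permutations of $j,k,a_1,\dots,a_m$ vanishes. In particular $A_{ijk}=0$.

Let $m\ge1$. The exchanges in the proof of Lemma 1.2 bring all terms of this sum to the same ordered derivative. So any two terms differ by an integer combination of components of $\nabla^{m-1}R$ plus an element of $\mathcal P_{m-1}$. Since the sum vanishes, $(m+2)!\,A_{ijka_1\dots a_m}$ is an expression of the same kind. Induction on $m$ completes the proof. $\square$

**B.** The next theorem combines Theorems 5.13 and 5.18 and Remark 5.19 of [GRS]. We prove it by repeated use of the Poincaré lemma, a standard way of integrating linearized curvature tensors (cf. [DV-H]).

**Theorem 3.2.** *Let $n$ be even, and let tensors $R_{ijkl}$ and $R_{ijkl,m}$ be given at $0\in\mathbb R^n$. Put $\rho_{ijkl}(x)=R_{ijkl}+R_{ijkl,m}x^m$. These tensors are the values at $0$ of $R$ and $\nabla R$ for some Fedosov structure if and only if*

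(a) $\rho_{ijkl}=-\rho_{ijlk}$;

(b) $\rho_{ijkl}=\rho_{jikl}$;

(c) $\rho_{ijkl}+\rho_{iklj}+\rho_{iljk}=0$;

(d) $\partial_m\rho_{ijkl}+\partial_k\rho_{ijlm}+\partial_l\rho_{ijmk}=0$.

**Proof.** For a Fedosov structure with $\Gamma_{ijk}(0)=0$, formula (1.2) shows that $R(0)$ and $\nabla R(0)$ are the given tensors exactly when

$$\rho_{ijkl}=\partial_k\Gamma_{ijl}-\partial_l\Gamma_{ijk}+O(|x|^2).\tag{3.1}$$

By Lemma 1.3 we can always arrange that $\Gamma_{ijk}(0)=0$. Then (a), (c) and (d) follow from (3.1) and $\Gamma_{ijk}=\Gamma_{ikj}$. Condition (b) follows from (1.1) and $\partial_k\partial_l\omega_{ij}=\partial_l\partial_k\omega_{ij}$.

Conversely, assume (a)–(d), and consider the 2-forms $\rho_{ij}=\frac12\rho_{ijkl}\,dx^k\wedge dx^l$ on $\mathbb R^n$. We apply the Poincaré lemma three times.

1) By (d) and (b), $\rho_{ij}=dB_{ij}$ for some 1-forms $B_{ij}=B_{ji}$.

2) By (c), $d(B_{ij}\wedge dx^j)=\rho_{ij}\wedge dx^j=0$. So $B_{ij}\wedge dx^j=dC_i$ for some 1-forms $C_i$.

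3) By the symmetry of $B_{ij}$, we have $d(C_i\wedge dx^i)=0$. So $C_i\wedge dx^i=dD_i\wedge dx^i$ for some functions $D_i$. This means that $C_i-dD_i=E_{ij}\,dx^j$ with $E_{ij}=E_{ji}$.

Define $\Gamma_{ijk}$ by $\Gamma_{ijk}\,dx^k=B_{ij}-dE_{ij}$. It is symmetric in $i,j$. It is also symmetric in $j,k$, because

$$(B_{ij}-dE_{ij})\wedge dx^j=dC_i-dC_i=0.$$

Moreover $d(\Gamma_{ijk}\,dx^k)=\rho_{ij}$, which gives (3.1). Subtracting constants, we may assume that $\Gamma_{ijk}(0)=0$. Since $\Gamma_{ijk}$ is completely symmetric, (1.1) holds with any constant symplectic form $\omega$. This is the required Fedosov structure. $\square$

**Remark 3.3.** Theorem 5.18 of [GRS] lists one more condition,

$$R_{imkj,l}+R_{ijml,k}+R_{iljk,m}+R_{iklm,j}=0.$$

This is a form of the classical identity of Veblen, and it follows from (a)–(d). Indeed, write $[jl]$ for $\partial_k\partial_m\Gamma_{ijl}(0)$, and similarly for the other pairs taken from $j,k,l,m$. By (3.1) the left side equals

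$$([mj]-[mk])+([jl]-[jm])+([lk]-[lj])+([km]-[kl])=0.$$
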